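\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\QED}{\hfill\rule{1.5ex}{1.5ex}\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\RS}{R_{Z_\Sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{The Key Rates of Secure Aggregation with User Dropouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two-round secure aggregation, at least $U$ of $K$ users survive and at most $T<U$ users collude with the server. Zhao and Sun showed that the optimal communication rates are $1$ and $1/(U-T)$, and left the size of the keys open. We study the keys needed at these rates, for arbitrary (possibly non-linear) schemes and arbitrarily correlated keys. For $T\le1$ we determine the optimal individual and total key rates for all $K$ and $U$. For $T\ge2$ and $K\ge(T+1)^6$ we prove that the key rates of LightSecAgg, $1+K/(U-T)$ per user and $KU/(U-T)$ in total, are both optimal if and only if $T\le K-U$. Whenever $T>K-U$ we construct a scheme with smaller individual keys, and when $K=T+2$ four key symbols per user suffice. For all parameters we prove lower bounds that match LightSecAgg up to a relative gap $O\big(U/((K-T)(U-T))\big)$. Finally, we show that extra communication can buy smaller keys.
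\end{abstract}

\section{Introduction}
Federated learning trains a model on data that stays with its owners. In every iteration a server needs the sum of the updates of those users who happen to be online, and secure aggregation \cite{Bonawitz} is the task of delivering this sum and nothing else. Unconditional security is paid for with communication and with correlated keys, which are used up in each iteration. The communication cost is known exactly. This paper is about the keys.

\subsection*{Keys for Secure Aggregation with User Dropouts}
We work in the model of Zhao and Sun \cite{ZS}. A dealer gives a key to each of $K$ users, and each user sends a masked input to the server. The server announces which messages have arrived. A second message from any $U$ of their senders must then reveal the sum of the corresponding inputs, and nothing more, even with the help of $T$ colluding users. The main theorem of \cite{ZS} states that this is possible exactly when $U>T$, and that the optimal message sizes per input symbol are $1$ and $1/(U-T)$.

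The scheme of \cite{ZS} prepares a separate secret sharing for each possible set of survivors, so its keys can be exponentially large in $K$. The optimal key sizes were found there in two cases: the total key when $T=0$, and the individual key when $T=0$ and $U=1$. The general problem and the possibility of a tradeoff with communication were posed as open questions. So et al.\ \cite{LSA} then gave a scheme, LightSecAgg, with the same communication and with
\begin{equation}\label{eq:lsa}
R_Z=1+\frac{K}{U-T},\qquad \RS=\frac{KU}{U-T}
\end{equation}
key symbols per input symbol, at each user and in total, respectively. A dealer may correlate the keys in any way, so it is natural to ask: \emph{can a communication-optimal scheme use smaller keys than (\ref{eq:lsa})?}

\subsection*{Summary of Results}
The answer depends on whether the colluders can outnumber the dropouts.
\begin{itemize}
\item When $1\le T\le K-U$, both rates in (\ref{eq:lsa}) are optimal, provided that $K\ge4$ if $T=1$ and $K\ge(T+1)^6$ if $T\ge2$. We also solve the remaining cases with $T\le1$.
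\item When $T>K-U$, the individual rate in (\ref{eq:lsa}) is never optimal, and it can be too large by an unbounded factor.
\item For all parameters we bound the possible saving. Both rates in (\ref{eq:lsa}) are asymptotically optimal if $T=o(K)$ or $(K-T)(U-T)/K\to\infty$.
\end{itemize}
We do not determine the exact key rates for $T\ge2$ when $T>K-U$ or $K<(T+1)^6$.

The closest earlier converse results are those of \cite{ZS} and of Zhu, Wan and Caire \cite{ZWC}. The latter work, like \cite{YZWT}, studies keys that the users generate themselves and send to one another. Our bounds hold for every joint distribution of the keys, and so must exclude schemes that only a dealer can set up. Optimal dealer key rates are known for related problems: secure summation without dropouts \cite{ZSsum}, user selection \cite{ZSmds}, and an oblivious server \cite{Sun}. Dropouts with uncoded groupwise keys are treated in \cite{Wan}. Our scheme for $T>K-U$ builds on the summation of ramp secret shares \cite{BM} used in \cite{LSA}.

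\section{Problem Statement}\label{sec:model}
Fix $0\le T<U\le K-1$, so that $K\ge T+2$, and put
\[ r=U-T,\qquad D=K-U. \]
User $k\in[K]$ has an input $W_k$ and a key $Z_k$. The inputs are independent and uniform on $\F_q^L$, and the keys are jointly independent of them. Write $V_k=(W_k,Z_k)$. A set used as a subscript denotes a tuple, as in $V_G=(V_k)_{k\in G}$, and a missing subscript denotes the tuple over all users. Entropies are in $q$-ary units.

In the first round User $k$ sends $X_k$, a function of $V_k$ consisting of $L_X$ symbols. It is convenient to index the second round by the set $A$ of users who dropped in the first round. Any $A\subset[K]$ with $|A|\le D$ is a \emph{dropout set}. User $k\notin A$ sends $Y_k[A]$, a function of $V_k$ consisting of $L_Y$ symbols. Define the desired sum and the \emph{transcript} by
\[ \Sigma[A]=\sum_{k\notin A}W_k,\qquad Y[A]=(Y_k[A])_{k\notin A}. \]
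For every dropout set $A$, every $G\subset[K]\setminus A$ with $|G|\ge U$, and every $\cT\subset[K]$ with $|\cT|\le T$, we require
\begin{align}
\mbox{[Correctness]}\quad & H\big(\Sigma[A]\,\big|\,X_{[K]\setminus A},Y_G[A]\big)=0,\label{corr}\\
\mbox{[Security]}\quad & I\big(W;X,Y[A]\,\big|\,\Sigma[A],V_{\cT}\big)=0.\label{sec}
\end{align}
These are the constraints of \cite{ZS}. The rates of a scheme are
\[ R_1=\frac{L_X}{L},\quad R_2=\frac{L_Y}{L},\quad R_Z=\max_k\frac{H(Z_k)}{L},\quad \RS=\frac{H(Z)}{L}. \]
A tuple is achievable if some scheme has rates no larger than it, and $\mathcal R^*$ is the closure of the achievable tuples. The \emph{optimal key region} at the optimal communication rates is
\[ \cK^*=\{(R_Z,\RS):(1,1/r,R_Z,\RS)\in\mathcal R^*\}. \]

We abbreviate $Y[\{j\}]$ to $Y[j]$. For a set $J$ of users, $Y\la J\ra=(Y[j])_{j\in J}$ and $Y_G\la J\ra=(Y_G[j])_{j\in J}$. For a family $\cF$ of dropout sets, $Y[\cF]$ and $\Sigma[\cF]$ are the corresponding tuples. The indicator vector of $A$ is $\one_A\in\F_q^K$.

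\section{Main Results: Optimal Key Region of Secure Aggregation}
Let $K_0(1)=4$, and let $K_0(T)=(T+1)^6$ for $T\ge2$.

\begin{theorem}\label{thm:exact}
In each of the following cases, $\cK^*=\{R_Z\ge R_Z^*,\ \RS\ge\RS^*\}$, where
\[
(R_Z^*,\RS^*)=\begin{cases}
\big(1+\frac{K-1}{U},\ K\big)&\mbox{when }T=0,\\[3pt]
(3,\ 5)&\mbox{when }(K,U,T)=(3,2,1),\\[3pt]
\big(1+\frac{K}{U-T},\ \frac{KU}{U-T}\big)&\mbox{when }1\le T\le K-U\mbox{ and }K\ge K_0(T).
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:better}
Suppose $T>K-U$, and let $\sigma=(T+U-K)/(K-T)>0$. Then
\[ \Big(1+\frac{K-\sigma}{U-T},\ \frac{KU+T-K\sigma}{U-T}\Big)\in\cK^*. \]
If moreover $K=T+2$, then $(4,\,4K-5)\in\cK^*$.
\end{theorem}

\begin{theorem}\label{thm:all}
For all $1\le T<U\le K-1$, every point of $\cK^*$ satisfies
\[ R_Z\ge1+\frac{K-\theta}{U-T},\qquad \RS\ge\frac{KU-T\theta}{U-T},\qquad\mbox{where }\ \theta=\min\Big\{T+1,\ \frac{8KU}{(K-T)(U-T)}\Big\}. \]
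\end{theorem}

Some comments follow.
\begin{itemize}
\item Theorem \ref{thm:exact} covers all $K$ and $U$ when $T\le1$. Of the values listed, only $\RS^*=K$ for $T=0$ and $R_Z^*=K$ for $T=0,U=1$ were determined in \cite{ZS}.
\item For $K\ge K_0(T)$, Theorems \ref{thm:exact} and \ref{thm:better} give a sharp threshold: the individual rate in (\ref{eq:lsa}) is optimal if and only if $T\le K-U$. The case $(3,2,1)$, where (\ref{eq:lsa}) gives $(4,6)$, shows that some lower bound on $K$ is needed.
\item The bounds of Theorem \ref{thm:all} are at least $1-\theta/K$ times the rates (\ref{eq:lsa}). If $U-T\ge\delta K$, then $\theta\le8/\delta^2$, so both key rates are determined up to a factor $1+O(1/K)$ even with linearly many colluders. This cannot extend to all parameters, since for $K=T+2$ the rates (\ref{eq:lsa}) are $(K+1,\,K^2-K)$.
\end{itemize}

\section{Proofs of Theorems \ref{thm:exact} and \ref{thm:better}: Achievability}
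As in \cite{ZS}, we group input symbols into elements of a sufficiently large extension field $\F$, which changes neither the sums nor the rates. Lengths are now counted in symbols of $\F$. The points $\alpha_k,\beta_i,\beta,\beta'$ below are distinct elements of $\F$.

All our schemes are linear. The dealer draws a \emph{state} uniformly from a vector space over $\F$, and $Z_k$ is a linear function of the state. The \emph{mask} $S_k\in\F^L$ and the messages $Y_k[A]$ are linear functions of $Z_k$, and $X_k=W_k+S_k$. Such a scheme is correct if any $U$ of the $Y_k[A]$ determine $\sum_{k\notin A}S_k$. Call $\Delta\in(\F^L)^K$ \emph{admissible} for $(A,\cT)$ if $\Delta_{\cT}=0$ and $\sum_{k\notin A}\Delta_k=0$.

\begin{lemma}\label{lem:lin}
A linear scheme is secure if, for every dropout set $A$, every $\cT$ with $|\cT|=T$, and every admissible $\Delta$, some state has $S=\Delta$, $Z_{\cT}=0$ and $Y[A]=0$.
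\end{lemma}
{\it Proof:} The hypothesis extends to $|\cT|<T$. Indeed, an admissible vector is a sum of admissible vectors supported on at most two users, and each of these vanishes on a $T$-set containing $\cT$, because $K\ge T+2$. Now add $\Delta$ to the inputs and subtract the corresponding state from the dealer's state. This preserves the uniform distribution of the state and leaves $(X,Y[A],Z_{\cT})$ unchanged. Hence the law of this triple given $W$ depends only on $(W_{\cT},\Sigma[A])$, which implies (\ref{sec}). \QED

\subsection{Example: $K=T+2$}
Here $U=K-1$, and we take $L=1$. Let $d=4$ if $K\ge4$, and $d=3$ if $K=3$.

{\em Keys and messages:} The state consists of polynomials $v_1,\dots,v_K$ of degree at most $d$ with $v_k(\alpha_k)=0$ and $\sum_kv_k=0$. Set
\[ Z_k=v_k,\qquad S_k=\alpha_kv_k(\beta)+v_k(\beta'),\qquad Y_k[\emptyset]=v_k(\beta),\qquad Y_k[j]=S_k+c_jv_k(\alpha_j). \]
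If $d=4$, let $c_j=1$. If $d=3$, let $c_j=-g_j(\beta')/g_j(\alpha_j)$, where $g_j(x)=(x-\beta)\prod_{k\ne j}(x-\alpha_k)$.

{\em Correctness:} We have $\sum_{k\ne j}Y_k[j]=\sum_{k\ne j}S_k$. The $Y_k[\emptyset]$ sum to zero, so any $K-1$ of them give the last, and $\sum_k\alpha_kY_k[\emptyset]=\sum_kS_k$.

{\em Security:} Let $\cT=[K]\setminus\{a,b\}$. Take $v_{\cT}=0$ and $v_a=-v_b=v$, where $v(\alpha_a)=v(\alpha_b)=0$. The conditions $S_a=\Delta_a$ and $S_b=\Delta_b$ fix $v(\beta)$ and $v(\beta')$. If $A=\{a\}$, then $\Delta_b=0$ and $Y[a]=0$, and likewise for $A=\{b\}$. Otherwise $\Delta_a=-\Delta_b$, so $v(\beta)=0$ and $v(\beta')=\Delta_a$. This gives $Y[\emptyset]=0$. For $A=\{j\}\subset\cT$ we also need $c_jv(\alpha_j)=-\Delta_a$. When $d=4$ this is a fifth interpolation condition, which can be met. When $d=3$ it holds because $v$ is a multiple of $g_j$.

{\em Rate:} A key has at most $d$ symbols, and the state space has dimension $Kd-(d+1)$. This gives the points $(4,4K-5)$ and $(3,5)$.

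\subsection{Arbitrary $K,U,T$: the Scheme of \cite{LSA}}\label{sec:lsa}
We include this known scheme for completeness. Let $L=r$. The \emph{secret} of a polynomial $f$ is $(f(\beta_1),\dots,f(\beta_r))$. The state consists of polynomials $f_1,\dots,f_K$ of degree less than $U$. The mask $S_k$ is the secret of $f_k$, and
\[ Z_k=\big(S_k,f_1(\alpha_k),\dots,f_K(\alpha_k)\big),\qquad Y_k[A]=\sum_{j\notin A}f_j(\alpha_k). \]
Correctness follows by interpolation. For security, let $f_j$ be the unique polynomial with secret $\Delta_j$ that vanishes on $\alpha_{\cT}$. It is linear in $\Delta_j$, so $Z_{\cT}=0$ and $Y[A]=0$. The rates are at most (\ref{eq:lsa}). When $T=0$, the symbol $f_k(\alpha_k)$ is a function of $S_k$, which gives $R_Z=1+(K-1)/U$.

\subsection{$T>K-U$: Smaller Keys}
The idea is to withhold from each user the share of its own mask. This costs some noise that the colluders cannot see, and we spend that noise on shortening all the keys. Let $N=K-T$, $s=T-D>0$ and $L=Nr$.

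{\em Keys and messages:} Use $N$ layers. Each layer has polynomials $f_0,f_1,\dots,f_K$ of degree less than $U$, where the secret of $f_0$ is the sum of the other secrets. The mask $S_k$ collects the secrets of $f_k$ over all layers. User $k$ holds $S_k$ and the $KN$ evaluations $f_j(\alpha_k)$, for $j\in\{0,\dots,K\}\setminus\{k\}$ in all layers. For each user we impose $s$ homogeneous linear equations on these $KN$ evaluations, with coefficients chosen below. The states are the solutions of all $Ks$ equations. In each layer,
\[ Y_k[A]=f_0(\alpha_k)-\sum_{j\in A}f_j(\alpha_k). \]

{\em Correctness:} The polynomial $f_0-\sum_{j\in A}f_j$ has as its secret the corresponding layer of $\sum_{k\notin A}S_k$, and any $U$ evaluations determine it.

{\em Security:} Given $A,\cT,\Delta$, choose $f_1,\dots,f_K$ in each layer as in Section \ref{sec:lsa}, and let $f_0$ be their sum. Then $S=\Delta$, $Z_{\cT}=0$ and $Y[A]=0$, but the $Ns$ equations of the users outside $\cT$ may fail. Since $|A|\le D$, there is a set $\cT_0\subset\cT\setminus A$ of size $s$. For $k\in\cT_0$, in each layer, add to $f_k$ an arbitrary multiple of
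\[ \prod_{i=1}^r(x-\beta_i)\prod_{l\in\cT\setminus\{k\}}(x-\alpha_l). \]
This does not change $S$. It does not change $Z_{\cT}$, since User $k$ does not hold $f_k(\alpha_k)$. It does not change $Y[A]$, since $k\notin A$.

We now have $Ns$ equations in $Ns$ free multipliers, and their determinant is a polynomial in the coefficients of the equations. This polynomial is nonzero. To see this, give the $i$-th user $m$ outside $\cT$ the equations $f_k(\alpha_m)=0$, $k\in\cT_0$, in layer $i$. The matrix is then diagonal with nonzero entries. Over a large field, one choice of coefficients therefore makes the determinants nonzero for all pairs $(\cT,\cT_0)$, and Lemma \ref{lem:lin} applies.

{\em Rate:} The perturbations above vanish on the equations of the users in $\cT$, and the remaining equations are independent on them. As $\cT$ is arbitrary, all $Ks$ equations are independent. Thus a key has at most $N(r+K)-s$ symbols, and the state space has dimension $N(KU+T)-Ks$. Dividing by $Nr$ proves Theorem \ref{thm:better}, since $\sigma=s/N$.

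\section{Proofs of Theorems \ref{thm:exact} and \ref{thm:all}: Converse}
We first remove the first round by conditioning on it. We also pass to a symmetric limit, a standard step that lets us work with exact equalities. Recall that a polymatroid is a monotone submodular set function $h$ with $h(\emptyset)=0$, so it obeys all Shannon-type inequalities. After the next lemma, $h(\cdot|\cdot)$ and $I$ are computed from $h$, and ``$a$ is determined by $b$'' means $h(a|b)=0$. A \emph{sum} is a variable $\sum_{k\in B}W_k$ with $B\subset[K]$. Linear independence of sums refers to the vectors $\one_B$.

\begin{lemma}\label{lem:red}
Let $(R_Z,\RS)\in\cK^*$. There is a polymatroid $h$ on the sums, the $V_k$ and the $Y_k[A]$, invariant under permutations of the users, with the following properties.
\begin{itemize}
\item[(P1)] For any collection of sums, $h$ equals $r$ times its rank.
\item[(P2)] $V_k$ determines $W_k$ and $Y_k[A]$, and $h(Y_k[A])\le1$.
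\item[(P3)] Any $U$ of the $Y_k[A]$ determine $\Sigma[A]$.
\item[(P4)] If $|\cT|\le T$, then $I(W;V_{\cT}|W_{\cT})=0$ and $I(W;V_{\cT},Y[A]\,|\,W_{\cT},\Sigma[A])=0$.
\item[(P5)] $h(V_1)\le rR_Z$ and $h(V)\le r\RS$.
\end{itemize}
\end{lemma}
{\it Proof:} Take any scheme, a set $\cT$ with $|\cT|\le T$, and $j\notin\cT$. Since $K\ge T+2$, the sums $\Sigma[\emptyset]$ and $\Sigma[j]$ are independent given $V_{\cT}$. Using (\ref{sec}) for $A=\emptyset$ and then for $A=\{j\}$,
\[ I(W;X|V_{\cT})=I(\Sigma[\emptyset];X|V_{\cT})\le I(\Sigma[\emptyset];X\,|\,\Sigma[j],V_{\cT})=0. \]
Hence $I(W;X,V_{\cT}|W_{\cT})=0$, and in particular $W$ is independent of $X$. Together with (\ref{corr}) and (\ref{sec}), this shows that $\frac rLH(\cdot|X)$ satisfies (P1)--(P4), except that the bound in (P2) is $rR_2$.

The next step is from \cite{ZS}. By (\ref{corr}) with $A=\emptyset$ and $G=[K]\setminus\{k\}$, the input $W_k$ is a function of $(X_k,V_G)$. So $H(X_k|V_G)\ge L$, which gives $H(X_k)\ge L$ and $H(X)\ge KL$. Consequently
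\[ H(V_k|X)\le H(V_k)-H(X_k)\le H(Z_k),\qquad H(V|X)=H(V)-H(X)\le H(Z). \]
Now take a sequence of schemes witnessing $(R_Z,\RS)\in\cK^*$. The functions $\frac rLH(\cdot|X)$ are bounded. Take a limit along a subsequence and average it over all permutations of the users. \QED

By (P1) and (P5),
\begin{equation}\label{eq:goal}
rR_Z\ge r+h(V_1|W_1)\ge r+h(V_1|W),\qquad r\RS\ge rK+h(V|W).
\end{equation}
To match (\ref{eq:lsa}) we must therefore show that $h(V_1|W)\ge K$ and $h(V|W)\ge KT$.

\begin{lemma}\label{lem:one}
Let $|\cT|=T$, let $A$ be a dropout set disjoint from $\cT$, and let $M$ be a collection of sums that determines $W_{\cT}$.
\begin{itemize}
\item[(i)] $Y[A]$ is determined by $(Y_{\cT}[A],\Sigma[A])$.
\item[(ii)] If $\Sigma[A]$ is not in the span of $M$, and $G$ is disjoint from $A\cup\cT$ with $|G|\le r$, then $h(Y_G[A]\,|\,V_{\cT},M)=|G|$.
\item[(iii)] If $\Omega$ and $\Omega'$ are determined by $(V_{\cT},M)$, then $h(\Omega|\Omega',M)=h(\Omega|\Omega',W)$.
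\end{itemize}
\end{lemma}
{\it Proof:} By (P4), $I(W;V_{\cT}|M)=0$, which gives (iii). Let $G$ be any $r$-set disjoint from $A\cup\cT$. By (P3), $Y_{\cT\cup G}[A]$ determines $\Sigma[A]$. Also $h(\Sigma[A]\,|\,V_{\cT})=r$. Thus
\[ h(Y_G[A]\,|\,Y_{\cT}[A],\Sigma[A])=h(Y_G[A]\,|\,Y_{\cT}[A])-r\le0, \]
and varying $G$ gives (i). In (ii), $r=h(\Sigma[A]\,|\,V_{\cT},M)\le h(Y_G[A]\,|\,V_{\cT},M)$. Each of these $r$ symbols has entropy at most $1$, so every subset of them also has full entropy. \QED

Part (i) will mostly be used in two forms. First, $(V_{\cT},M)$ determines $Y[A]$ whenever $A\cap\cT=\emptyset$ and $M$ determines $\Sigma[A]$. Second,
\begin{equation}\label{eq:rest}
h(Y[A]\,|\,Y_G[A],\Sigma[A])\le T-|G|\qquad\mbox{if }G\cap A=\emptyset,\ |G|\le T.
\end{equation}

The next lemma shows that a transcript carries new noise as long as enough users are present in all the transcripts considered.

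\begin{lemma}\label{lem:ind}
Let $|\cS|=T+1$. Suppose that the dropout set $A$ and all members of $\cF$ avoid $\cS$ and some further user $u$. Suppose that $\one_A$ is not an affine combination of the $\one_F$, $F\in\cF$. Then, with $M=(W_{\cS},\Sigma[\cF])$,
\[ h(Y_{\cS}[A]\,|\,Y[\cF],M)=T+1,\qquad h(Y[A]\,|\,Y[\cF],W)=T. \]
\end{lemma}
{\it Proof:} Suppose $\Sigma[A]=\sum_Fc_F\Sigma[F]+\sum_{s\in\cS}d_sW_s$. The coefficient of $W_u$ gives $\sum c_F=1$, and the coefficient of $W_s$ then gives $d_s=0$. This contradicts the hypothesis, so $\Sigma[A]$ is not in the span of $M$.

For $s\in\cS$ and $\cT=\cS\setminus\{s\}$, Lemma \ref{lem:one}(ii) gives $h(Y_s[A]\,|\,V_{\cT},M)=1$, while $(V_{\cT},M)$ determines $Y_{\cT}[A]$ and $Y[\cF]$. This proves the first equality. By Lemma \ref{lem:one}(iii), $h(Y_{\cT}[A]\,|\,Y[\cF],W)=T$, and Lemma \ref{lem:one}(i) gives the second. \QED

Lemma \ref{lem:ind} yields only $K-T-1$ independent transcripts. To go further we use transcripts from which some colluders are absent. The colluders cannot compute these, and several of them together may leak information about $W$. The loss is controlled by this leak.

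\begin{lemma}\label{lem:leak}
Let $T\ge1$. Partition $[K]=\{1\}\cup P\cup J$ and let $M=(W_P,\Sigma[\emptyset])$. Let $1\le\gamma\le r$, and let $\cS\subset P$ have size $T+\gamma$. Suppose that a collection $\Lambda$ satisfies $I(W;\Lambda|V_{\cT},M)\le\eta$ for every $T$-set $\cT\subset\cS$. Then, for every such $\cT$ and every $G\subset\cS\setminus\cT$,
\begin{align}
h(Y_G\la J\ra\,|\,V_{\cT},\Lambda,M)&\ge|G||J|-\eta,\label{eq:leak1}\\
h(Y\la J\ra\,|\,\Lambda,W)&\ge T|J|-(\lceil T/\gamma\rceil+1)\eta.\label{eq:leak2}
\end{align}
\end{lemma}
{\it Proof:} Let $j\in J$ and $M'=(M,W_{J\setminus\{j\}})$. Of $W_1$ and $W_j$, the collection $M'$ reveals only $W_1+W_j$, so $\Sigma[j]$ is not in its span. Thus $h(Y_G[j]\,|\,V_{\cT},M')=|G|$, while $(V_{\cT},M')$ determines $Y\la J\setminus\{j\}\ra$. It follows that $h(Y_G\la J\ra|V_{\cT},M)=|G||J|$. Since $(V_{\cT},W)$ determines $Y_G\la J\ra$, conditioning on $\Lambda$ lowers this by at most $\eta$. This is (\ref{eq:leak1}).

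Now split $\cT$ into $\lceil T/\gamma\rceil$ groups of size at most $\gamma$. For each group $G$, apply (\ref{eq:leak1}) with a $T$-subset of $\cS\setminus G$ that contains $\cT\setminus G$. The chain rule gives
\[ h(Y_{\cT}\la J\ra\,|\,\Lambda,M)\ge T|J|-\lceil T/\gamma\rceil\eta. \]
Finally, $I(W;Y_{\cT}\la J\ra|\Lambda,M)\le I(W;V_{\cT},\Lambda|M)\le\eta$, which gives (\ref{eq:leak2}). \QED

\subsection{$T\le1$: Proof of Theorem \ref{thm:exact}}\label{sec:small}
{\em The case $T=0$.} The sums $W_1,\Sigma[\emptyset],\Sigma[2],\dots,\Sigma[K-1]$ are linearly independent. By Lemma \ref{lem:one}(i) and (ii), $Y_1[A]$ is determined by $\Sigma[A]$ and has entropy $1$ given the other sums in this list. So $h(V_1|W_1)\ge K-1$, and (\ref{eq:goal}) gives both bounds.

{\em The case $T=1$, $K\ge4$.} For $j\ne1$, take $J=\{j\}$, $P=[K]\setminus\{1,j\}$, $\gamma=1$ and $\Lambda=(Y[\emptyset],Y\la P\ra)$ in Lemma \ref{lem:leak}. For $k\in P$, the pair $(V_k,M)$ determines all of $\Lambda$ except $Y[k]$, so (P4) gives $\eta=0$. Hence $h(Y[j]\,|\,Y[\emptyset],Y\la P\ra,W)\ge1$. Also $h(Y[\emptyset]|W)=1$ by Lemma \ref{lem:ind}. The $K$ transcripts $Y[\emptyset],Y[2],\dots,Y[K]$ thus have entropy $K$ given $W$. They are determined by $(V_1,W)$, so $h(V|W)\ge h(V_1|W)\ge K$.

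{\em The case $(3,2,1)$.} We first show that
\begin{equation}\label{eq:two}
I(V_1;V_2)\ge r\qquad\mbox{whenever }U=2.
\end{equation}
Let $A=[K]\setminus\{1,2\}$. By (P4), $Y[A]$ is independent of $W_1$, and also of $W_2$. It determines $W_1+W_2$, so $h(W_1,W_2,Y[A])\le h(Y[A])+r$. Therefore
\[ I(W_1,Y_1[A];W_2,Y_2[A])\ge r+h(Y_1[A])+h(Y_2[A])-h(Y[A])\ge r, \]
which proves (\ref{eq:two}). For $(3,2,1)$ we have $r=1$. The pair $(V_1,V_2)$ determines $\Sigma[\emptyset]$, and hence $W$, so $h(V_1|V_2)\ge h(W|V_2)=2$. Thus $h(V_1)\ge3$ and $h(V)\ge h(V_2)+2\ge5$.

\subsection{Arbitrary $T\ge1$: Proof of Theorem \ref{thm:all}}
By (\ref{eq:goal}), it suffices to prove $h(V|W)\ge T(K-\theta)$ and $h(V_1|W_1)\ge K-\theta$.

Take $Y[\emptyset]$ and the transcripts $Y[j]$ of $K-T-2$ users $j\ne1$. By Lemma \ref{lem:ind} they have entropy $T(K-T-1)$ given $W$. By (\ref{eq:rest}), User 1's symbols in them have entropy at least $K-T-1$ given $W$. This proves both bounds with $T+1$ in place of $\theta$, and settles the case $K=T+2$, where $\theta=T+1$.

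Now let $K\ge T+3$. In Lemma \ref{lem:leak} take $\gamma=\lceil r/2\rceil$, $P=\cS$ and $\Lambda=(Y[\emptyset],Y\la P\ra)$. Since $r\le K-T-1$, we have $|J|\ge\lfloor(K-T-1)/2\rfloor\ge(K-T)/4$. The pair $(V_{\cT},M)$ determines all of $\Lambda$ except $Y\la\cT\ra$, and $h(Y[k]\,|\,V_{\cT},M)\le1$ for $k\in\cT$ by (\ref{eq:rest}). So we may take $\eta=T$. Put
\[ \theta'=\frac{(K-1)(\lceil T/\gamma\rceil+1)}{|J|}\le\frac{8KU}{(K-T)r}, \]
where we used $\lceil T/\gamma\rceil+1\le2T/r+2=2U/r$.

For a $p$-set $B$ and distinct $j,m\notin B$, define
\begin{align*}
a_p&=h(Y[j]\,|\,Y[\emptyset],Y\la B\ra,W),&&0\le p\le K-2,\\
b_p&=h(Y_m[j]\,|\,Y_m[\emptyset],Y_m\la B\ra,W_m),&&0\le p\le K-3.
\end{align*}
By symmetry these depend only on $p$, and both sequences are non-increasing. By (\ref{eq:leak2}), the last $|J|$ of the $a_p$ have average at least $T-T\theta'/(K-1)$. The same then holds for all $K-1$ of them, so
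\[ h(V|W)\ge h(Y[\emptyset]|W)+\sum_pa_p\ge T(K-\theta'). \]
Next, (\ref{eq:leak1}) with $G=P\setminus\cT$ gives
\[ \sum_{m\in G}h\big(Y_m\la J\ra\,\big|\,Y_m[\emptyset],Y_m\la P\setminus\{m\}\ra,W_m\big)\ge\gamma|J|-T. \]
So the last $|J|$ of the $b_p$, and hence all $K-2$ of them, have average at least $1-T/(\gamma|J|)$. Since $h(Y_m[\emptyset]\,|\,W_m)=1$ by Lemma \ref{lem:one}(ii),
\[ h(V_m|W_m)\ge K-1-\frac{(K-2)T}{\gamma|J|}\ge K-\theta'. \]
This proves Theorem \ref{thm:all}.

\subsection{$2\le T\le K-U$: Proof of Theorem \ref{thm:exact}}
\begin{remark}
The plan is as follows. In LightSecAgg the transcript $Y[A]$ is an affine function of $\one_A$. We measure by a number $\epsilon$ how far an arbitrary scheme is from this property on a small block of users. Each of many disjoint blocks then contributes at least $\epsilon$ extra noise. On the other hand, near-affinity lets the colluders $\cT$ almost compute all of $Y\la\cT\ra$ from the single transcript $Y[\cT]$, which leaks nothing. The loss in Lemma \ref{lem:leak} is therefore at most a multiple of $\epsilon$ that depends only on $T$, and enough blocks pay for it. The transcript $Y[\cT]$ exists precisely because $T\le K-U$.
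\end{remark}

Let $b=T+2$ and $n=T^2(T+1)(T^2+1)$. We have $K\ge(T+1)^6\ge(n+3)b$. So we can partition $[K]$ into $\{1\}$, blocks $\Pi_1,\dots,\Pi_{n+1}$ of size $b$, a set $Q$ of size $T$, and a set $J$ of size at least $T+1$. Put
\[ P=Q\cup\Pi_1\cup\dots\cup\Pi_{n+1},\qquad M=(W_P,\Sigma[\emptyset]). \]
All subsets of $P$ avoid the $T+2$ or more users in $J\cup\{1\}$. So Lemma \ref{lem:ind} gives, for dropout sets inside $P$,
\begin{equation}\label{eq:fresh}
h(Y[A]\,|\,Y[\emptyset],Y[\cF],W)=T\qquad\mbox{if }\one_A\notin\operatorname{span}\cF,
\end{equation}
where $\operatorname{span}\cF$ is the linear span of the $\one_F$, $F\in\cF$.

Let $O_0=Y[\emptyset]$, and let $O_i$ consist of $O_{i-1}$ and all $Y[A]$ with $A\subset\Pi_i$ and $|A|\le T$. Define
\[ \epsilon_i=h(O_i|O_{i-1},W)-bT. \]
Applying (\ref{eq:fresh}) to the singletons of $\Pi_i$ gives $\epsilon_i\ge0$. Dropping the first block from the conditioning and using symmetry gives $\epsilon_{i+1}\le\epsilon_i$. Write $\epsilon=\epsilon_{n+1}$, $\Pi=\Pi_{n+1}$ and $\Gamma=(O_n,W)$.

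\begin{lemma}\label{lem:aff}
Let $A$, $A'$ and the members of $\cG$ be subsets of $\Pi$ of size at most $T$.
\begin{itemize}
\item[(i)] If $\one_A\in\operatorname{span}\cG$, then $h(Y[A]\,|\,Y[\cG],\Gamma)\le\epsilon$.
\item[(ii)] Suppose that $m\in\Pi$ lies in none of these sets, that $\one_{A'}\notin\operatorname{span}\cG$, and that $\one_A\in\operatorname{span}(\cG\cup\{A'\})$. Then $h(Y_m[A]\,|\,Y_m[A'],Y[\cG],\Gamma)\le T\epsilon$.
\end{itemize}
\end{lemma}
{\it Proof:} (i) We may assume that $\cG$ is linearly independent. Extend it by singletons to a basis of $\F_q^{\Pi}$. Reveal $Y[\cG]$, then $Y[A]$, then the transcripts of the added singletons. By (\ref{eq:fresh}), each of the $b$ basis sets contributes $T$ given $\Gamma$ and the earlier transcripts. The total is at most $h(O_{n+1}|\Gamma)=bT+\epsilon$.

(ii) Let $\cF$ consist of $\cG$ and the dropout sets in $O_n$. Let $\cS=Q\cup\{m\}$ and $M'=(W_{\cS},\Sigma[\cF])$. Write
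\[ y=Y_m[A],\qquad x_s=Y_s[A']\ \ (s\in Q),\qquad \Theta=(Y_m[A'],Y[\cF],M'). \]
Let $x=(x_s)_{s\in Q}$, and let $x_{-s}$ omit $x_s$. For $s\in Q$, the variables $y$, $x_{-s}$ and $\Theta$ are determined by $(V_{\cS\setminus\{s\}},M')$. By Lemma \ref{lem:one}(iii) and (i), and then by part (i) above,
\[ h(y|x_{-s},\Theta)=h(y\,|\,Y_{\cS\setminus\{s\}}[A'],Y[\cF],W)=h(y\,|\,Y[A'],Y[\cG],\Gamma)\le\epsilon. \]
By Lemma \ref{lem:ind}, the $x_s$ are independent given $\Theta$. The chain rule then yields the standard inequality $I(y;x|\Theta)\le\sum_sI(y;x_s|x_{-s},\Theta)$. Hence
\[ h(y|\Theta)\le h(y|x,\Theta)+\sum_{s\in Q}\big(h(y|x_{-s},\Theta)-h(y|x,\Theta)\big)\le T\epsilon. \]
Since $(Y_m[A'],Y[\cG],\Gamma)$ determines $\Theta$, the claim follows. \QED

\begin{lemma}\label{lem:open}
If $\cT\subset\Pi$, $|\cT|=T$ and $k\in\cT$, then $h(Y[k]\,|\,V_{\cT},Y[\cT],M)\le(T^2+1)\epsilon$.
\end{lemma}
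{\it Proof:} Write $E=\cT\setminus\{k\}$ and $\Pi\setminus\cT=\{i,j\}$. Define
\[ \xi=(Y_k[E],Y_E[k]),\qquad \cG=\{\cT,\ E\cup\{i\},\ \{k,j\},\ \{i,j\}\}. \]
The $T$ symbols in $\xi$ are determined by $V_{\cT}$. We show that they are nearly independent given $(Y[\cT],\Gamma)$ by comparing them with $Y_{\cT}[i]$.

As $E\ne\emptyset$, some linear functional takes the value $1$ on $\one_{\{i\}}$ and $\one_{\{k\}}$, and the value $-1$ on $\one_{\{j\}}$ and $\one_E$. It vanishes on $\cG$, so none of these four vectors lies in $\operatorname{span}\cG$. By (\ref{eq:fresh}) and Lemma \ref{lem:one}(i),
\[ h(Y_{\cT}[i]\,|\,Y[\cG],\Gamma)=T. \]
Lemma \ref{lem:aff}(ii) gives
\begin{align*}
h\big(Y_k[i]\,\big|\,Y_k[E],Y[E\cup\{i\}],\Gamma\big)&\le T\epsilon,\\
h\big(Y_l[i]\,\big|\,Y_l[k],Y[\{k,j\}],Y[\{i,j\}],\Gamma\big)&\le T\epsilon\qquad(l\in E).
\end{align*}
Thus $h(Y_{\cT}[i]\,|\,\xi,Y[\cG],\Gamma)\le T^2\epsilon$, and so
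\[ h(\xi\,|\,Y[\cT],\Gamma)\ge h(\xi\,|\,Y[\cG],\Gamma)\ge T-T^2\epsilon. \]
On the other hand, (\ref{eq:rest}) and Lemma \ref{lem:aff}(i) give
\[ h(Y[k],\xi\,|\,Y[\cT],\Gamma)\le h(Y[k]\,|\,W)+h(Y[E]\,|\,Y[k],Y[\cT],\Gamma)\le T+\epsilon. \]
Subtracting, we obtain $h(Y[k]\,|\,\xi,Y[\cT],O_n,W)\le(T^2+1)\epsilon$. All messages in this expression are determined by $(V_Q,M)$, so Lemma \ref{lem:one}(iii) lets us replace $W$ by $M$. Finally, $(V_{\cT},M)$ determines $\xi$ and $O_n$. \QED

We now finish the proof. Let $\Lambda=(O_n,Y\la\Pi\cup Q\ra)$. By (\ref{eq:fresh}) and the monotonicity of the $\epsilon_i$,
\begin{equation}\label{eq:gain}
h(\Lambda|W)=T(1+|P|)+\sum_{i=1}^n\epsilon_i\ge T(1+|P|)+n\epsilon.
\end{equation}
For a $T$-set $\cT\subset\Pi$, the pair $(V_{\cT},M)$ determines all of $\Lambda$ except $Y\la\cT\ra$. By (P4) with $A=\cT$, and by Lemma \ref{lem:open},
\[ I(W;\Lambda|V_{\cT},M)\le\underbrace{I(W;Y[\cT]\,|\,V_{\cT},M)}_{=0}+\,h(Y\la\cT\ra\,|\,V_{\cT},Y[\cT],M)\le T(T^2+1)\epsilon. \]
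Apply Lemma \ref{lem:leak} with $\gamma=1$ and $\cS\subset\Pi$. By the choice of $n$,
\begin{equation}\label{eq:loss}
h(Y\la J\ra\,|\,\Lambda,W)\ge T|J|-(T+1)T(T^2+1)\epsilon=T|J|-n\epsilon/T.
\end{equation}
Adding (\ref{eq:gain}) and (\ref{eq:loss}) gives $h(V|W)\ge KT$.

For the individual key, let $\Lambda_m$ denote the symbols of User $m\in J\cup\{1\}$ in $\Lambda$. Given $W$, any $T$ of the $\Lambda_m$ determine $\Lambda$, and by symmetry they all have the same entropy. So (\ref{eq:gain}) gives
\[ h(\Lambda_1|W)\ge1+|P|+n\epsilon/T. \]
By (\ref{eq:rest}) and (\ref{eq:loss}),
\[ h(Y_1\la J\ra\,|\,\Lambda,W)\ge h(Y\la J\ra\,|\,\Lambda,W)-(T-1)|J|\ge|J|-n\epsilon/T. \]
Adding these gives $h(V_1|W)\ge K$. By (\ref{eq:goal}), Theorem \ref{thm:exact} is proved.

\section{Discussion}
\subsection*{Communication versus Key Size}
Do the bounds survive when more communication is allowed? For $U=2$ and $T=0$ they do. The second-round rate enters Lemma \ref{lem:red} only through $h(Y_k[A])\le1$, which the proof of (\ref{eq:two}) does not use. Moreover $(V_1,V_2)$ determines $W_1+W_2+W_k$ for each $k\ge3$, and hence $W$. So $2h(V_1)\ge(K+1)r$, and $R_Z\ge(K+1)/2$ for every scheme. For $K=3$ the optimum is therefore $2$, which settles the example discussed in \cite{ZS}, where the individual rates $(2,2.5,2)$ were obtained. In general, however, there is a tradeoff.

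\begin{theorem}\label{thm:trade}
Let $T=0$ and $U=K-1$, and let $m\ge3$ divide $K$. There is a scheme with
\[ R_1=1,\qquad R_2=\frac{m-1}{K-1},\qquad R_Z\le1+\frac3m+\frac{2m-1}{K-1}. \]
\end{theorem}
For $K=m^2$ this gives $R_Z=1+O(K^{-1/2})$, whereas Theorem \ref{thm:exact} requires $R_Z\ge2$ at the optimal rate $R_2=1/(K-1)$. So the restriction to optimal communication cannot be removed from Theorem \ref{thm:exact}. The proof is in Section \ref{sec:trade}.

\subsection*{Remaining Cases}
We have not optimized $K_0(T)$, and we know of no exception to the third case of Theorem \ref{thm:exact} with $1\le T\le K-U$ other than $(3,2,1)$. For $T>K-U$, the exact region is not determined by Theorems \ref{thm:better} and \ref{thm:all}. The gap is widest when $K-T$ is small.

\subsection{Proof of Theorem \ref{thm:trade}}\label{sec:trade}
Let $L=K!$, and index the input coordinates $\ell$ by the orderings of the users. Cut each ordering into consecutive groups of size $m$. User $k$ holds $S_k$, a vector $N_k$ of
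\[ p=L\Big(\frac3m+\frac{2(m-1)}{K-1}\Big) \]
symbols, and $L/(K-1)$ symbols of a $[K,K-1]$ MDS encoding of $\sum_iS_i$. The last item is $Y_k[\emptyset]$.

For each $\ell$, User $k$ forms $v_k^\ell(x)=(x-\alpha_k)(z+z'x)$, where $z$ and $z'$ are linear combinations of $N_k$ with coefficients depending on $(k,\ell)$. The states are the pairs $(S,N)$ that satisfy, for each $\ell$ and each of its groups $G$, the polynomial identity
\begin{equation}\label{eq:grp}
\sum_{k\in G}v_k^\ell(x)=\sum_{k\notin G}S_k(\ell).
\end{equation}
For $A=\{j\}$ and each $\ell$, let $G$ be the group containing $j$. Each $k\in G\setminus\{j\}$ sends $S_k(\ell)+v_k^\ell(\alpha_j)$. These symbols add up to $\sum_{k\ne j}S_k(\ell)$, and each user sends $L(m-1)/(K-1)$ of them. This proves correctness and the rates.

For security, fix $A=\{j\}$ and an admissible $\Delta$, and set $S=\Delta$. We need a solution $N$ of the following linear system.
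\begin{itemize}
\item For a group not containing $j$: the three equations (\ref{eq:grp}).
\item For a group $G$ containing $j$: the equations $v_k^\ell(\alpha_j)=-\Delta_k(\ell)$ for $k\in G\setminus\{j\}$, and (\ref{eq:grp}) at two points other than $\alpha_j$. Admissibility then gives (\ref{eq:grp}) at $\alpha_j$, and hence identically.
\end{itemize}
Over a large field, one choice of coefficients gives full row rank for all $j$, provided that for each $j$ some choice does. For a given $j$, use the following choice. In a group without $j$, keep $z,z'$ of the first member and $z$ of the second. In a group with $j$, keep $z,z'$ of every member other than $j$. Set all other combinations to zero. Each user keeps at most $p$ combinations, so they can be taken to be distinct coordinates of its vector.

The system now splits by groups. In a group without $j$ whose first members are $a,b$, the polynomials $x-\alpha_a$, $x(x-\alpha_a)$ and $x-\alpha_b$ span all polynomials of degree at most two. In a group with $j$, the values $v_k^\ell(\alpha_j)$ can be chosen freely. Adding multiples of $(x-\alpha_k)(x-\alpha_j)$ for two members $k$ then adjusts the sum arbitrarily at the two other points. So the system has full row rank.

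Finally, let $A=\emptyset$. A vector supported on User $j$ is admissible for $\{j\}$, so by linearity every $\Delta$ is the mask tuple of some state. If $\sum_k\Delta_k=0$, that state has $Y[\emptyset]=0$. Lemma \ref{lem:lin} completes the proof. \QED

\section{Conclusion}
We have added the two key rates to the communication rates of \cite{ZS}: exactly for $T\le1$, exactly for $T\le K-U$ once $K$ is large, and to first order over a wide range of the remaining parameters. For large $K$, a dealer can improve on the keys of LightSecAgg at optimal communication precisely when the colluders can outnumber the dropouts, or when there is no collusion and one redundant share can be discarded.

\end{document}
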